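\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tor}{\mathrm{tors}}

\begin{document}

\title[Elliptic curves over fields of generalized $G$-type]{Torsion of elliptic curves defined over fields of generalized $G$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
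Daniels, Derickx and Hatley studied the torsion of rational elliptic curves over the compositum $\QQ(G^\infty)$ of all fields of generalized $G$-type. They left open the case of curves \emph{defined} over such a field, even for $G=C_3$. We give a form of Mazur's formal immersion argument that does not depend on the degree of the field of definition and needs no quotient of rank zero. It shows that a point of large prime order $p$ over $\QQ(G^\infty)$ forces a single Artin representation to occur in the Mordell--Weil group of every newform of level $p$ and given character. It also places the $j$-invariant in the field cut out by such representations. Uniform boundedness of torsion over $\QQ(G^\infty)$ is thereby reduced to a weak non-vanishing hypothesis, which we do not prove. Unconditionally, for each prime $p\ge149$ with $p\not\equiv1\pmod 9$, we exclude points of order $p$ over the compositum of all cyclic cubic fields unramified outside a certain set of primes of positive density. A similar result holds for quadratic fields.
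\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the group $E(K)_\tor$ is finite. Mazur \cite{Mazur1} listed the possibilities when $K=\QQ$, and the classification has recently reached fields of degree five and six \cite{Najman5,Najman6}. In arbitrary degree one has the following bound. A new proof of its qualitative form is given in \cite{Yap}.

\begin{thm}[Merel \cite{Merel1}, Parent \cite{Parent}]\label{thm:merel}
If an elliptic curve over a number field of degree $d$ has a rational point whose order $N$ is a prime power, then $N\le129(5^d-1)(3d)^6$.
\end{thm}

Over infinite extensions of $\QQ$, most work has concerned curves that come from $\QQ$ by base change. Their torsion is known over the compositum $\QQ(2^\infty)$ of all quadratic fields \cite{LL,Fujita}, over the compositum of all cubic fields \cite{DLNS}, and over the maximal abelian extension \cite{Chou}. The first two fields belong to a family introduced by Daniels, Derickx and Hatley.

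\begin{defn}[\cite{DDH}]
Let $G$ be a transitive permutation group on a finite set. A finite group is of {\bfseries generalized $G$-type} if it is a quotient of a subdirect product of transitive subgroups of $G$. The compositum of all Galois number fields whose group is of generalized $G$-type is denoted by $\QQ(G^\infty)$.
\end{defn}

It is shown in \cite{DDH} that $\#E(\QQ(G^\infty))_\tor$ is bounded as $E$ runs over the elliptic curves defined over $\QQ$, and the groups are determined for $G=A_4$ and $G=C_3$. That paper closes by observing that its methods do not apply to curves defined over $\QQ(C_3^\infty)$, the compositum of all cyclic cubic fields. The first thing to ask about such curves is whether Merel's theorem survives.

\begin{question}\label{ques:main}
Is $\#E(\QQ(G^\infty))_\tor$ bounded as $E$ runs over all elliptic curves defined over $\QQ(G^\infty)$?
\end{question}

Each such curve is defined over a number field, but its degree can be arbitrarily large, so Theorem~\ref{thm:merel} gives nothing. Mazur's argument \cite{Mazur2} would apply if one had a quotient of the modular Jacobian with finitely many points over the whole of $\QQ(G^\infty)$. For abelian $G$ this asks for one newform with infinitely many twisted central values all non-zero. We show that the newform may instead depend on the twist.

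The group $\Gal(\QQ(G^\infty)/\QQ)$ is killed by the exponent of $G$, and this is the only property we use. So throughout the paper $F/\QQ$ is a Galois extension whose group is killed by an integer $e\ge2$. By a \emph{newform of type $(N,\psi)$} we mean a normalized newform of weight $2$, of level dividing $N$, whose character induces the even Dirichlet character $\psi$ modulo $N$. Such a form $f$ determines a quotient $A_f$ of $J_1(N)$ over $\QQ$.

\begin{defn}\label{def:exc}
An irreducible Artin representation of $\Gal(F/\QQ)$ is {\bfseries $(N,\psi)$-exceptional} if it occurs in $A_f(F)\otimes\CC$ for every newform $f$ of type $(N,\psi)$. We write $F(N,\psi)$ for the subfield of $F$ cut out by all representations that are $(N,\psi)$-exceptional or $(N,\psi^2)$-exceptional. If there are none, $F(N,\psi)=\QQ$.
\end{defn}

Our main result says that large torsion can occur only over the field cut out by the exceptional representations.

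\begin{thm}\label{thm:main}
Let $\ell>e+1$ and $p>(1+\ell^{e/2})^2$ be primes. Suppose that an elliptic curve $E/F$ has an $F$-rational point of order $p$. Then the following hold for every even Dirichlet character $\psi$ modulo $p$.
\begin{enumerate}
\item[\rm(1)] The group $\Gal(F/\QQ)$ has a $(p,\psi)$-exceptional representation.
\item[\rm(2)] If the order of $\psi$ is prime to $\ell$, then $j(E)\in F(p,\psi)$.
\end{enumerate}
\end{thm}

The argument also works for points of prime power order, and gives a criterion for a positive answer to Question~\ref{ques:main}.

\begin{thm}\label{thm:uniform}
Suppose that for each sufficiently large prime power $N$ one can choose an even character $\psi_N$ modulo $N$ in such a way that
\[
[F(N,\psi_N):\QQ]=o(\log N).
\]
Then $\#E(F)_\tor$ is bounded as $E$ runs over all elliptic curves defined over $F$.
\end{thm}

When $F$ is abelian, Kato's theorem turns these statements into statements about the central values of $L(f,\chi,s)=\sum a_n(f)\chi(n)n^{-s}$.

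\begin{cor}\label{cor:cubic}\
\begin{enumerate}
\item[\rm(1)] Suppose that $E/\QQ(C_3^\infty)$ has a rational point of prime order $p\ge149$. Then there is a cubic character $\chi$ such that $L(f,\chi,1)=0$ for every $f\in S_2(\Gamma_0(p))$, and $j(E)$ lies in the field cut out by all such characters.
\item[\rm(2)] Suppose that $E/\QQ(2^\infty)$ has a rational point of prime order $p\ge37$. Then for every even $\psi$ modulo $p$ there is a character $\chi$ with $\chi^2=1$ such that $L(f,\chi,1)=0$ for every $f\in S_2(p,\psi)$.
\item[\rm(3)] Suppose that, for every sufficiently large prime power $N$ and every cubic character $\chi$, some newform $f$ of type $(N,1)$ has $L(f,\chi,1)\ne0$. Then torsion is uniformly bounded for elliptic curves defined over $\QQ(C_3^\infty)$.
\end{enumerate}
\end{cor}

We have not been able to prove the hypothesis of Theorem~\ref{thm:uniform} for any nontrivial $G$, and \emph{Question~\ref{ques:main} remains open}. Remark~\ref{rem:heuristic} explains why we expect the hypothesis of Corollary~\ref{cor:cubic}(3) to hold. For a single prime $p$, however, we can rule out exceptional characters over an infinitely ramified subfield.

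\begin{thm}\label{thm:density}
Let $p$ be a prime, and suppose that either
\[
r=3,\quad p\ge149,\quad p\not\equiv1\ (\mathrm{mod}\ 9),\qquad\text{or}\qquad r=2,\quad p\ge37,\quad p\not\equiv1\ (\mathrm{mod}\ 8).
\]
Then there is a set $S$ of primes $q\equiv1\pmod r$, of positive density and depending on $p$, with the following property. If $F_S$ is the compositum of all cyclic fields of degree $r$ unramified at the finite primes outside $S$, then no elliptic curve over $F_S$ has a rational point of order $p$.
\end{thm}

The idea of letting the newform depend on the character is due to Merel \cite{Merel2}, who used it for points over $\QQ(\mu_p)$ by working at the totally ramified prime $p$. In our situation the auxiliary prime $\ell$ has an unbounded number of places above it. We treat them all at once, as in Siksek's version of Chabauty's method over number fields \cite{Siksek}, by regarding the cuspidal parameters of the conjugates of a point as a function on the Galois group. Every normalized newform has the same leading term at the cusp. This is what allows information from different newforms to be added together. The congruence between twisted central values used for Theorem~\ref{thm:density} is well known, see \cite{FKK,KN}, and that theorem is in the spirit of Mazur and Rubin's Diophantine stability \cite{MR}. Non-vanishing hypotheses are used to bound torsion in terms of the degree in \cite{DS}.

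Section~\ref{sec:fields} contains the facts we need about $F$, and Section~\ref{sec:modular} those about modular curves. Section~\ref{sec:reduction} describes the reduction of a curve with large torsion. Theorems~\ref{thm:main} and~\ref{thm:uniform} are proved in Section~\ref{sec:descent}, and the results on abelian fields in Section~\ref{sec:abelian}.

\section{Groups and fields of finite exponent}\label{sec:fields}

Let $\ell>e+1$ be a prime. We regard $F$ as a subfield of $\CC$ and fix an isomorphism $\CC\simeq\Ql$. The symbol $|\cdot|$ denotes the $\ell$-adic absolute value with $|\ell|=\ell^{-1}$, and we put
\[
\kappa=\ell^{-1/e}<1.
\]

\begin{lemma}\label{lem:local}
Let $K\subseteq F$ be a finite Galois extension of $\QQ$. Then $\ell\nmid[K:\QQ]$, and the ramification index and residue degree of every place of $K$ above $\ell$ divide $e$. In particular, an element $t$ of the maximal ideal of such a completion satisfies $|t|\le\kappa$.
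\end{lemma}

\begin{proof}
Since $\ell\nmid e$, the first claim follows from Cauchy's theorem. The inertia group is therefore tame, hence cyclic. The quotient of the decomposition group by inertia is also cyclic. Both are killed by $e$.
\end{proof}

Let $\Gamma$ be a finite group of order prime to $\ell$. Let $V$ be the space of functions $\Gamma\to\Ql$, with the norm $\|u\|=\max_\gamma|u(\gamma)|$ and the action $(\sigma u)(\gamma)=u(\gamma\sigma)$. An irreducible representation $\rho$ of $\Gamma$ has the central idempotent
\[
\pi_\rho=\frac{\dim\rho}{\#\Gamma}\sum_{\sigma\in\Gamma}\operatorname{tr}\rho(\sigma^{-1})\,\sigma .
\]

\begin{lemma}\label{lem:idempotent}
Let $u\in V$ and $b\ge0$. Suppose that for each irreducible $\rho$ there is $w_\rho\in V$ with $\pi_\rho w_\rho=0$ and $\|u-w_\rho\|\le b$. Then $\|u\|\le b$.
\end{lemma}

\begin{proof}
The coefficients of $\pi_\rho$ are $\ell$-adic integers and $\Gamma$ acts by isometries, so $\pi_\rho$ does not increase norms. Now apply the ultrametric inequality to
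\[
u=\sum_\rho\pi_\rho u=\sum_\rho\pi_\rho(u-w_\rho).\qedhere
\]
\end{proof}

The order of $\Gamma$ does not appear in this estimate. That is why our results do not depend on the degree of the field of definition.

\section{Modular curves and their Jacobians}\label{sec:modular}

We first recall some standard facts, for which we refer to \cite{DR} and \cite[\S\S9, 12]{DI}. Let $N\ge5$. The curve $X_1(N)$ is smooth and proper over $\ZZ[1/N]$, and its non-cuspidal part is a fine moduli scheme for pairs $(E,P)$ with $P$ of order $N$. The Tate curve $\Gm/q^{N\ZZ}$ together with the point $q$ defines a rational cusp $c$, and identifies the completion of $X_1(N)$ along $c$ with $\operatorname{Spf}\ZZ[1/N][[q]]$.

We uniformize $X_1(N)(\CC)$ so that $c=\infty$ and $q=\exp(2\pi i\tau)$. In other words, we pass from $E$ to $E/\langle P\rangle$ and use the model that classifies embeddings of $\mu_N$. The diamond automorphisms $\langle a\rangle$, for $a\in(\ZZ/N\ZZ)^\times/\{\pm1\}$, are defined over $\ZZ[1/N]$. The orbit of $(E,P)$ under them consists of the pairs $(E,P')$ with $\langle P'\rangle=\langle P\rangle$. If $f$ is a newform of type $(N,\psi)$, then $\omega_f=f(q)\,dq/q$ is pulled back from $A_f$ and satisfies $\langle a\rangle^*\omega_f=\psi(a)\omega_f$.

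Suppose that $\ell\nmid N$. The differential $\omega_f$ defines a logarithm
\[
\log_f\colon J_1(N)(\Ql)\longrightarrow A_f(\Ql)\longrightarrow\Ql .
\]
This is a homomorphism. On the difference of two points in the same residue disc it is given by integrating $\omega_f$ term by term \cite{MP}. For $0<|t|<1$, write $x(t)$ for the point $(\Gm/t^{N\ZZ},t)$ of $X_1(N)$. The class of $\langle a\rangle c-c$ is torsion by the Manin--Drinfeld theorem, so
\begin{equation}\label{eq:log}
\log_f\big[\langle a\rangle x(t)-c\big]=\psi(a)I_f(t),\qquad\text{where}\quad I_f(t)=\sum_{n\ge1}\frac{a_n(f)}{n}\,t^n .
\end{equation}

\begin{lemma}\label{lem:estimate}
If $|t|,|t'|\le\kappa$, then
\[
\big|I_f(t)-I_f(t')-(t-t')\big|\le\kappa\,|t-t'|.
\]
In particular $|I_f(t)-t|\le\kappa|t|$.
\end{lemma}

\begin{proof}
The $a_n(f)$ are algebraic integers and $a_1(f)=1$. Let $n\ge2$, and let $\ell^k$ be the exact power of $\ell$ dividing $n$. Then
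\[
\Big|\frac{t^n-t'^n}{n}\Big|\le\kappa^{\,n-1-ke}\,|t-t'| .
\]
The exponent is at least $1$. This is clear if $k=0$, and otherwise $n-1\ge\ell^k-1\ge k(\ell-1)\ge ke+1$.
\end{proof}

To pass from Mordell--Weil groups to $L$-values we use the following theorem.

\begin{thm}[Kato {\cite[Corollary 14.3]{Kato}}]\label{thm:kato}
Let $A$ be a quotient of $J_1(N)$ over $\QQ$, let $K/\QQ$ be a finite abelian extension, and let $\chi$ be a character of $\Gal(K/\QQ)$. If $L(A,\chi,1)\ne0$, then $\chi$ does not occur in $A(K)\otimes\CC$.
\end{thm}

\begin{cor}\label{cor:kato}
Let $\chi$ be an $(N,\psi)$-exceptional character. Assume that $\chi^2=1$, or that $\chi^3=1$ and $\psi=1$. Then $L(f,\chi,1)=0$ for every newform $f$ of type $(N,\psi)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:kato} we have $L(A_f,\chi,1)=0$. Up to finitely many Euler factors, which are finite and non-zero at $s=1$, the function $L(A_f,\chi,s)$ is the product of the $L(f^\tau,\chi,s)$ over the Galois conjugates $f^\tau$ of $f$. By Shimura \cite{Shimura}, the vanishing of $L(f,\chi,1)$ is preserved when $f$ and $\chi$ are conjugated simultaneously. Hence $L(f,\chi,1)=0$ or $L(f,\bar\chi,1)=0$. These two values are equal if $\chi^2=1$. They are complex conjugates if $\psi=1$, because $f$ then has real coefficients.
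\end{proof}

\section{Reduction at the auxiliary prime}\label{sec:reduction}

Let $K\subseteq F$ be a finite Galois extension of $\QQ$ and $v$ a place of $K$ above $\ell$. Suppose that $E/K$ has split multiplicative reduction at $v$. Then $E(\overline K_v)=\overline K_v^\times/q_E^\ZZ$, and we write $\mu_v(E)$ for the image of the roots of unity \cite[Chapter V]{Silverman}. An isogeny $E\to E'$ lifts to a power map of $\Gm$, so it maps $\mu_v(E)$ onto $\mu_v(E')$.

\begin{defn}
Let $P\in E(K)$ have order $N$, with $\ell\nmid N$. The pair $(E,P)$ is {\bfseries $\ell$-cuspidal} if, at every place $v$ above $\ell$, the curve $E$ has split multiplicative reduction and $\langle P\rangle\cap\mu_v(E)=0$.
\end{defn}

\begin{lemma}\label{lem:parameter}
If $(E,P)$ is $\ell$-cuspidal of order $N\ge5$ and $v\mid\ell$, then over $K_v$ it equals $\langle a\rangle x(t)$ for some $a$ and some $t\in K_v$ with $0<|t|\le\kappa$.
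\end{lemma}

\begin{proof}
Represent $P$ by $u\in K_v^\times$, so that $u^N=q_E^b$ for some integer $b$. The condition $\langle P\rangle\cap\mu_v(E)=0$ says that $b$ is prime to $N$. Write $bb'=1+kN$ and put $t=u^{b'}q_E^{-k}$. Then $t^N=q_E$, and $t$ represents the generator $b'P$ of $\langle P\rangle$. The bound on $|t|$ is Lemma~\ref{lem:local}.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $P\in E(K)$ have order $N$, with $\ell\nmid N$.
\begin{enumerate}
\item[\rm(1)] If $N$ is a prime greater than $(1+\ell^{e/2})^2$, then $(E,P)$ is $\ell$-cuspidal.
\item[\rm(2)] Suppose that $N>2(\ell^e+1)$, and let $C\subseteq\langle P\rangle$ be the subgroup of order $M=\gcd(N,\ell^e-1)$. Then $(E/C,\,P+C)$ is $\ell$-cuspidal of order $N/M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\mid\ell$ have residue degree $h$, so that $h\mid e$. The point $P$ has order $N$ in the special fiber of the N\'eron model at $v$.

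Good reduction would give $N\le(1+\ell^{h/2})^2$. Additive reduction would give $N\le4$. Non-split multiplicative reduction would give $N\mid2(\ell^h+1)$. Each of these is excluded in both (1) and (2), so the reduction is split multiplicative.

The group $\langle P\rangle\cap\mu_v(E)$ consists of roots of unity in $K_v$ of order prime to $\ell$. Its order therefore divides $\ell^h-1$, and hence $\ell^e-1$. This proves (1).

In case (2) it shows that $\langle P\rangle\cap\mu_v(E)\subseteq C$ for every $v$. If $kP+C$ lies in $\mu_v(E/C)$, then $kP\in\mu_v(E)+C$. Since $C\subseteq\langle P\rangle$, we get $kP\in(\langle P\rangle\cap\mu_v(E))+C=C$.
\end{proof}

\section{Determining the field of definition}\label{sec:descent}

\subsection{The equivariant formal immersion}

\begin{prop}\label{prop:key}
Let $K\subseteq F$ be a finite Galois extension of $\QQ$ with group $\Gamma$. Let $x\in X_1(N)(K)$ be given by an $\ell$-cuspidal pair of order $N\ge5$, and let $\psi$ be an even character modulo $N$.
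\begin{enumerate}
\item[\rm(1)] Some irreducible representation of $\Gamma$ is $(N,\psi)$-exceptional.
\item[\rm(2)] Suppose that the order of $\psi$ is prime to $\ell$. If $\sigma\in\Gamma$ fixes $K\cap F(N,\psi)$, then $\sigma x=\langle b\rangle x$ for some $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Every conjugate of an $\ell$-cuspidal pair is $\ell$-cuspidal. Applying Lemma~\ref{lem:parameter} at the place given by $K\subset\Ql$, we write
\[
\gamma x=\langle a_\gamma\rangle x(t_\gamma),\qquad0<|t_\gamma|\le\kappa\qquad(\gamma\in\Gamma).
\]
For a newform $f$ of level dividing $N$, consider the homomorphism
\[
A_f(K)\longrightarrow V,\qquad y\longmapsto\big(\gamma\mapsto\log_f(\gamma y)\big).
\]
It is $\Gamma$-equivariant. Let $w_f\in V$ be the image of the class of $x-c$. Then
\begin{equation}\label{eq:vanish}
\pi_\rho w_f=0\quad\text{whenever $\rho$ does not occur in $A_f(F)\otimes\CC$.}
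\end{equation}
Since $c$ is rational, \eqref{eq:log} shows that if $f$ has type $(N,\psi^i)$, then
\[
w_f(\gamma)=\psi(a_\gamma)^iI_f(t_\gamma).
\]
The leading term of this expression does not depend on $f$. We denote it by
\[
u_i(\gamma)=\psi(a_\gamma)^i\,t_\gamma .
\]

(1) Suppose that no representation of $\Gamma$ is $(N,\psi)$-exceptional. By \eqref{eq:vanish}, for each $\rho$ there is an $f$ of type $(N,\psi)$ with $\pi_\rho w_f=0$. Lemma~\ref{lem:estimate} gives $\|u_1-w_f\|\le\kappa\|u_1\|$. By Lemma~\ref{lem:idempotent} we obtain $\|u_1\|\le\kappa\|u_1\|$, so $u_1=0$. This contradicts $t_\gamma\ne0$.

(2) Put
\[
\delta=\max\big(\|(\sigma-1)u_1\|,\ \|(\sigma-1)u_2\|\big).
\]
We claim that for $i\in\{1,2\}$ and every newform $f$ of type $(N,\psi^i)$,
\begin{equation}\label{eq:claim}
\|(\sigma-1)u_i-(\sigma-1)w_f\|\le\kappa\delta .
\end{equation}
Fix $\gamma$, and abbreviate $\alpha=\psi(a_{\gamma\sigma})$, $\beta=\psi(a_\gamma)$, $t=t_{\gamma\sigma}$ and $t'=t_\gamma$. The values of $(\sigma-1)u_i$ and $(\sigma-1)w_f$ at $\gamma$ are
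\[
z_i=\alpha^it-\beta^it'\qquad\text{and}\qquad\alpha^iI_f(t)-\beta^iI_f(t').
\]
If $\alpha=\beta$, then by Lemma~\ref{lem:estimate} they differ by at most $\kappa|t-t'|=\kappa|z_i|\le\kappa\delta$.

If $\alpha\ne\beta$, then $|\alpha-\beta|=1$, because $\alpha$ and $\beta$ are roots of unity of order prime to $\ell$. The identities
\begin{equation}\label{eq:solve}
z_2-\beta z_1=\alpha(\alpha-\beta)t,\qquad z_2-\alpha z_1=\beta(\alpha-\beta)t'
\end{equation}
show that $|t|,|t'|\le\delta$. By Lemma~\ref{lem:estimate} the two values differ by at most $\kappa\max(|t|,|t'|)\le\kappa\delta$. This proves \eqref{eq:claim}.

Now let $i\in\{1,2\}$, and let $\rho$ be an irreducible representation of $\Gamma$. If $\rho$ is $(N,\psi^i)$-exceptional, the field it cuts out lies in $K\cap F(N,\psi)$. Then $\rho(\sigma)=1$, and $\pi_\rho$ kills $(\sigma-1)u_i$ itself. Otherwise, by \eqref{eq:vanish}, the central element $\pi_\rho$ kills $(\sigma-1)w_f$ for some $f$ of type $(N,\psi^i)$.

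In either case $\pi_\rho$ kills a vector within distance $\kappa\delta$ of $(\sigma-1)u_i$. Lemma~\ref{lem:idempotent} gives $\delta\le\kappa\delta$, so $\delta=0$.

Finally take $\gamma=1$. Since $z_1=z_2=0$ and $t\ne0$, the first identity in \eqref{eq:solve} forces $\alpha=\beta$. Then $z_1=0$ gives $t_\sigma=t_1$, so $\sigma x=\langle a_\sigma a_1^{-1}\rangle x$.
\end{proof}

\subsection{Points of prime order}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curve and the point are defined over a finite Galois extension $K\subseteq F$. We have $p>\ell$, and the pair is $\ell$-cuspidal by Proposition~\ref{prop:reduction}(1). Both assertions now follow from Proposition~\ref{prop:key}, since diamond automorphisms preserve the $j$-invariant.
\end{proof}

\begin{cor}
Let $\ell$, $p$ and $\psi$ be as in Theorem~\ref{thm:main}(2). If $F(p,\psi)$ is a number field, then $X_1(p)(F)$ is finite.
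\end{cor}

\begin{proof}
By Proposition~\ref{prop:key}(2), every non-cuspidal point of $X_1(p)(F)$ maps to a point of $X_0(p)$ defined over $F(p,\psi)$. Since $p\ge37$, the curve $X_0(p)$ has genus at least $2$, and Faltings' theorem applies.
\end{proof}

\subsection{Points of prime power order}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
It suffices to bound the prime powers that occur as orders of points. Indeed, if they are all at most $B$, then $E(F)_\tor\subseteq E[B!]$.

Suppose instead that points of prime power order $N$ occur for arbitrarily large $N$. For each such $N$, let $\ell$ be the least prime greater than $e+1$ that does not divide $N\varphi(N)$. By Chebyshev's estimate, $\ell=O_e(\log N)$. So $N>2(\ell^e+1)$ once $N$ is large. Proposition~\ref{prop:reduction}(2) then gives an $\ell$-cuspidal pair, over a finite Galois extension $K\subseteq F$, whose order $N'$ divides $N$ and satisfies $N'\ge N/\ell^e$. In particular $N'\to\infty$. Let $x\in X_1(N')(K)$ be the corresponding point.

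The order of $\psi_{N'}$ divides $\varphi(N)$, so it is prime to $\ell$. Put $L=K\cap F(N',\psi_{N'})$. By Proposition~\ref{prop:key}(2), each $\sigma\in\Gal(K/L)$ satisfies $\sigma x=\langle b_\sigma\rangle x$ for some $b_\sigma$.

The diamond automorphisms are defined over $\QQ$. Hence $\sigma\mapsto b_\sigma$ is a homomorphism to the quotient of $(\ZZ/N'\ZZ)^\times/\{\pm1\}$ by the stabilizer of $x$, and its kernel is $\Gal(K/L(x))$. This quotient is cyclic because $N'$ is a prime power. As $\Gal(K/L)$ is killed by $e$, we get $[L(x):L]\le e$.

Thus $x$ has degree
\[
d\le e\,[F(N',\psi_{N'}):\QQ]=o(\log N').
\]
It is represented by an elliptic curve over $\QQ(x)$ with a rational point of order $N'$. Theorem~\ref{thm:merel} gives $\log N'=O(d)$, which is a contradiction for large $N'$.
\end{proof}

\section{Torsion over $\QQ(C_3^\infty)$ and $\QQ(2^\infty)$}\label{sec:abelian}

For these two fields we have $e=3$ and $e=2$, and we may take $\ell=5$. The bound $(1+\ell^{e/2})^2$ is $148.3\ldots$ in the first case and $36$ in the second.

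\subsection{Vanishing of central values}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
At prime level the spaces in question are spanned by newforms.

For (1), apply Theorem~\ref{thm:main} with $\psi=1$. The trivial character is not $(p,1)$-exceptional, because $J_0(p)$ has a non-zero quotient with finitely many rational points \cite{Mazur1}. So the exceptional characters are cubic, and Corollary~\ref{cor:kato} applies to each of them.

Part (2) follows from Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:kato}.

Under the hypothesis of (3), Corollary~\ref{cor:kato} shows that $F(N,1)=\QQ$ for all large prime powers $N$. Theorem~\ref{thm:uniform} then applies.
\end{proof}

\begin{remark}
Nontrivial characters $\psi$ are needed over $\QQ(2^\infty)$. If $\chi$ is an even quadratic character ramified at $p$, then $f\otimes\chi$ has root number $-1$ for every newform $f\in S_2(\Gamma_0(p))$, and all the central values vanish. If $\psi\ne1$, the twists $f\otimes\chi$ have nontrivial character, and this reason for simultaneous vanishing disappears.
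\end{remark}

\subsection{Subfields without exceptional characters}

For a primitive character $\chi$ of conductor $m$, define the modular symbol
\[
\theta_\chi=\sum_{a\in(\ZZ/m\ZZ)^\times}\bar\chi(a)\,\{a/m,\infty\}\ \in\ H_1\big(X_0(p),\text{cusps};\ZZ[\chi]\big).
\]
By Birch's formula, the integral of $\omega_f$ over $\theta_\chi$ is a non-zero multiple of $L(f,\chi,1)$. Let $\TT$ be the Hecke algebra of $J_0(p)$, and put
\[
y=(T_2-3)\{0,\infty\}=\{1/2,0\}\in H_1(X_0(p),\ZZ).
\]
In the next two lemmas, $p$ and $r$ are as in Theorem~\ref{thm:density}.

\begin{lemma}\label{lem:primitive}
The image of $y$ in $H_1(X_0(p),\FF_r)$ is non-zero.
\end{lemma}

\begin{proof}
The operator $T_2-3$ is invertible on $S_2(\Gamma_0(p))$, since the eigenvalues of $T_2$ have complex absolute value at most $2\sqrt2$. If $y=0$, then every holomorphic differential has integral zero along $\{0,\infty\}$. By Abel's theorem the two cusps would be linearly equivalent, which is impossible in positive genus. So $y\ne0$.

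The geodesic from $1/2$ to $0$ is an edge of the Farey tessellation. The edges have disjoint interiors and are permuted by $\Gamma_0(p)$. The image of this edge in $X_0(p)$ is therefore either folded onto itself or a simple closed curve. In both cases its class is zero or primitive. Hence $y$ is primitive.
\end{proof}

\begin{lemma}\label{lem:chebotarev}
Let $\mm$ be a maximal ideal of $\TT$ containing $r$. The primes $q\nmid6p$ with $q\equiv1\pmod r$ and $T_q-2\notin\mm$ have positive density.
\end{lemma}

\begin{proof}
Let $\rho_\mm\colon\Gal(\overline\QQ/\QQ)\to\GL_2(\TT/\mm)$ be the semisimple representation in which a Frobenius element at $q\nmid rp$ has trace $T_q$ and determinant $q$. By Chebotarev's theorem it suffices to find an element of $\Gal(\overline\QQ/\QQ(\mu_r))$ whose trace is not $2$.

If there were none, the image of this subgroup would consist of unipotent matrices. It would be a normal $r$-subgroup of the image of $\rho_\mm$, hence trivial by semisimplicity. Then $\rho_\mm$ would factor through $\Gal(\QQ(\mu_r)/\QQ)$, which has order at most $2$, and so would be reducible.

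By \cite[II, Propositions 9.7 and 14.1]{Mazur1}, reducibility forces $r$ to divide the numerator of $(p-1)/12$. This means $p\equiv1\pmod9$ if $r=3$, and $p\equiv1\pmod8$ if $r=2$. Both have been excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Lemma~\ref{lem:primitive} there is a maximal ideal $\mm$ of $\TT$ such that $y$ has non-zero image in the localization $H_1(X_0(p),\FF_r)_\mm$. Let $S$ be the set of primes given by Lemma~\ref{lem:chebotarev}.

Let $\chi$ be a character of $\Gal(F_S/\QQ)$, possibly trivial. It is tamely ramified, so its conductor $m$ is a squarefree product of primes in $S$. Modulo the prime of $\ZZ[\chi]$ above $r$, whose residue field is $\FF_r$, the symbol $\theta_\chi$ is congruent to
\[
s_m=\sum_{a\in(\ZZ/m\ZZ)^\times}\{a/m,\infty\}.
\]
For a prime $q\ne p$ we have
\[
T_q\{z,\infty\}=\{qz,\infty\}+\sum_{b=0}^{q-1}\{(z+b)/q,\infty\}.
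\]
Summing over the fractions $z$ modulo $1$ with exact denominator $n$ gives $T_qs_n=2s_n+s_{nq}$ whenever $q\nmid n$. Hence $s_m=\prod_{q\mid m}(T_q-2)\{0,\infty\}$.

The operator $T_2-3$ kills the cusps. So $(T_2-3)\theta_\chi$ lies in the absolute homology $H_1(X_0(p),\ZZ[\chi])$, which is a direct summand of the relative homology as a $\ZZ[\chi]$-module. Its reduction is
\[
\prod_{q\mid m}(T_q-2)\,y\ \in H_1(X_0(p),\FF_r).
\]
This is non-zero, because each factor $T_q-2$ is invertible after localizing at $\mm$.

Thus $(T_2-3)\theta_\chi$ is a non-zero element of $H_1(X_0(p),\CC)$. It is an eigenvector for the involution induced by $\tau\mapsto-\bar\tau$, and integration pairs each eigenspace perfectly with $S_2(\Gamma_0(p))$. So some newform $f$ of level $p$, which may depend on $\chi$, has $L(f,\chi,1)\ne0$.

By Corollary~\ref{cor:kato}, no character of $\Gal(F_S/\QQ)$ is $(p,1)$-exceptional. Theorem~\ref{thm:main}(1), applied with $F=F_S$, $e=r$ and $\ell=5$, completes the proof.
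\end{proof}

\begin{remark}\label{rem:heuristic}
The congruence just used gives no information once $m$ is divisible by a prime $q$ with $(T_q-2)y\equiv0\pmod r$, and such primes have positive density. This is why the argument does not reach all of $\QQ(C_3^\infty)$.

There are nevertheless reasons to expect the hypothesis of Corollary~\ref{cor:cubic}(3). By a theorem of Duke \cite{Duke}, a fixed character $\chi$ satisfies it at all sufficiently large prime levels. For varying $\chi$ we can offer only a heuristic, modeled on \cite{DFK}. If $g$ is the genus of $X_0(p)$, then $\theta_\chi$ should behave like a random vector of length about $m^{1/2}$ in a lattice of rank at least $g$. It should then vanish with probability at most about $m^{-g/2}$. There are $O(X)$ cubic characters of conductor at most $X$, so the expected number of exceptional characters is finite as soon as $g>2$, and it should decrease rapidly with $p$.
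\end{remark}

\end{document}
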